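\documentclass{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Kb}{\overline K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\tors}{\mathrm{tors}}
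\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Sen theory for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11S25, 14F30; Secondary 11E72}

\begin{abstract}
Let $K$ be a $p$-adic field. For every connected reductive group $G$ over $K$, we classify the semilinear representations of $\Gal(\Kb/K)$ with values in $G(\mathbb C_p)$, that is, the $G$-torsors on the $v$-site of $K$. The invariants are a semisimple Sen operator, a Chern class and a rational nilpotent orbit, and the only constraint is a trace congruence. We then find all groups of Sen weights on which Sen theory can be defined over $K$. In particular, the radius that defines log-nearly Hodge--Tate representations is optimal. Finally, we show that an algebraic extension of $K$ carries a Sen theory if and only if it is deeply ramified.
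\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $K$ be a $p$-adic field and $C$ its completed algebraic closure. Sen \cite{Sen80} attaches a linear operator $\Theta$ to each semilinear $C$-representation of the Galois group of $K$, and shows that it determines the representation up to isomorphism. Fontaine \cite{Fon04} turns this into a classification.

Gao, Min and Wang \cite{GMW} give a prismatic meaning to part of this category. They show that rational Hodge--Tate crystals on the absolute log-prismatic site of $\cO_K$ are the \emph{log-nearly Hodge--Tate} representations, those whose Sen weights lie within an explicit distance of $\Z$. Their proof goes through a Sen theory over the non-Galois Kummer tower. For these representations the Sen module is defined over $K$ and respects tensor products. They contrast this with a non-canonical equivalence of Sen, and suggest that the class should be studied further \cite[\S 8.1]{GMW}.

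This raises three questions about $C$-representations as a \emph{tensor} category.
\begin{enumerate}
\item What is the classification when $\GL_n$ is replaced by an arbitrary reductive group?
\item On which tensor subcategories is Sen theory defined over $K$? Is the log-prismatic radius intrinsic?
\item Over which extensions of $K$ is there a Sen theory?
\end{enumerate}
We answer all three. The first two answers are governed by the standard additive character of $K$. Our model is Kottwitz's classification of isocrystals with $G$-structure \cite{Kot85}, with the Sen operator in the role of the Newton point.

\begin{notation}
Let $K/\Q_p$ be finite, with uniformizer $\varpi$ and different $\fD=\fD_{K/\Q_p}$. Let $\Gamma=\Gal(\Kb/K)$, let $\fm$ be the maximal ideal of $\cO_{\Kb}$, let $\chi$ be the cyclotomic character, and put $\ell=\log\chi:\Gamma\to\Q_p$. The Sen weight of $C(1)$ is $1$. Define
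\[
\psi_K:K\to\Q_p/\Z_p\subset\Q/\Z,\qquad \psi_K(\alpha)=\Tr_{K/\Q_p}(\alpha)\bmod\Z_p .
\]
Write $\inv:\Br(K)\to\Q/\Z$ for the invariant map. For a map $b$ from $\Gamma$ to a group with $\Gamma$-action, put
\[
\partial b(\sigma,\tau)=b_\sigma\,\sigma(b_\tau)\,b_{\sigma\tau}^{-1}.
\]
\end{notation}

\begin{defn}
Let $G$ be a linear algebraic group over $K$. A \emph{$v$-$G$-torsor} is a continuous map $c:\Gamma\to G(C)$ with $\partial c=1$. An isomorphism $c\to c'$ is an element $g\in G(C)$ with $c'_\sigma=g\,c_\sigma\,\sigma(g)^{-1}$.
\end{defn}

By descent along $\mathrm{Spa}\,C\to\mathrm{Spa}\,K$, these are the $G$-torsors on the $v$-site of $K$ in the sense of \cite{Heu22}; we only use the definition above. Every continuous homomorphism $\Gamma\to G(K)$ is an example. A $v$-$G$-torsor $c$ has a Sen operator $\Theta(c)\in\fg(C)$, where $\fg=\Lie G$. We call $c$ \emph{semisimple} if $\Theta(c)$ is semisimple.

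\subsection{Classification of $v$-torsors}

\begin{notation}\label{nota:inner}
Let $G$ be connected reductive, with quasi-split inner form $G^*$ and $\fg^*=\Lie G^*$. Fix an identification $G_{\Kb}=G^*_{\Kb}$ under which $\sigma$ acts on $G(\Kb)$ by $g\mapsto z_\sigma\sigma(g)z_\sigma^{-1}$. Here $z:\Gamma\to G^*(\Kb)$ is locally constant and $z_1=1$. Then $t=\partial z$ takes values in the centre $Z$ of $G^*$, and its class $t_G\in H^2(K,Z)$ is the Tits class. If $G=G^*$, we take $z=1$.

For a connected reductive $K$-group $H$, let $\pi_1(H)$ be its algebraic fundamental group and $\pi_1(H)_\Gamma$ the coinvariants. Put
\[
\Ch(H)=\Hom_K(H,\Gm)=\Hom(\pi_1(H)_\Gamma,\Z).
\]
For a semisimple element $X\in\fg^*(K)$, let $\cB(G,X)$ be the set of isomorphism classes of $v$-$G$-torsors whose Sen operator is $G(C)$-conjugate to $X$.
\end{notation}

Our main result is the following.

\begin{theorem}\label{thm:main}
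Let $G$ be a connected reductive group over $K$.
\begin{enumerate}
\item A semisimple $v$-$G$-torsor $c$ has automorphism group $J_c(K)$, where $J_c$ is a $K$-form of the centralizer of $\Theta(c)$. The groupoid of all $v$-$G$-torsors is equivalent to the groupoid of pairs $(c,N)$, with $c$ semisimple and $N\in\Lie J_c(K)$ nilpotent. The torsor attached to $(c,N)$ has Sen operator $\Theta(c)+N$.
\item Every semisimple $v$-$G$-torsor lies in $\cB(G,X)$ for some semisimple $X\in\fg^*(K)$. Fix such an element $X$, and let $H\subset G^*$ be its centralizer. Then $\cB(G,X)$ is nonempty if and only if
\begin{equation}\label{eq:adm}
\psi_K\bigl(d\lambda(X)\bigr)=\inv(\lambda_*t_G)\qquad\text{for all }\lambda\in\Ch(H).
\end{equation}
\item If \eqref{eq:adm} holds, then $\cB(G,X)$ is a principal homogeneous set under the finite group $\pi_1(H)_{\Gamma,\tors}$, and each $J_c$ is an inner form of $H$.
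\item If $G=G^*$, there is a canonical bijection, the Chern class,
\[
c_1:\cB(G,X)\xrightarrow{\ \sim\ }\Bigl\{\kappa\in\pi_1(H)_\Gamma\otimes\Zh\ :\ \langle\lambda,\kappa\rangle=\Tr_{K/\Q_p}d\lambda(X)\ \text{ for all }\lambda\in\Ch(H)\Bigr\}.
\]
The equation means that the trace lies in $\Z_p$ and equals $\langle\lambda,\kappa\rangle$ in $\Zh=\Z_p\times\prod_{q\ne p}\Z_q$, where it is placed in the first factor.
\end{enumerate}
\end{theorem}

Item (4) can be read as a Chern--Weil formula, with the Sen operator as curvature and $\Tr_{K/\Q_p}$ as integration.

\begin{example}
\begin{enumerate}
\item For $\GL_n$, the group $\pi_1(H)_\Gamma$ is torsion free. Condition \eqref{eq:adm} says that an eigenvalue $\alpha$ of multiplicity $m$ satisfies $m\Tr_{K(\alpha)/\Q_p}\alpha\in\Z_p$.
\item For $\SL_2$, let $X$ have eigenvalues $\pm\alpha\ne0$. If $\alpha\in K$, there is one torsor when $\psi_K(\alpha)=0$, and none otherwise. If $\alpha\notin K$, there are always exactly two. So the Sen operator no longer determines the torsor.
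\item Let $G=D^\times$ for the quaternion division algebra $D$ over $K$, and let $X=\mathrm{diag}(\alpha,\beta)$ with $\alpha\ne\beta$ in $K$. A torsor exists if and only if $\psi_K(\alpha)=\psi_K(\beta)=1/2$. This never happens for odd $p$. For $K=\Q_2$ it happens for $(\alpha,\beta)=(1/2,3/2)$, although no element of $D$ has these eigenvalues.
\end{enumerate}
\end{example}

\subsection{Sen modules over $K$}

\begin{defn}
Let $A\subset\Kb$ be a $\Gamma$-stable additive subgroup. Let $\Rep^A_\Gamma(C)$ be the tensor category of $C$-representations with all Sen weights in $A$. Let $\End_K^A$ be the category of pairs $(M,f)$, where $M$ is a finite dimensional $K$-vector space and $f$ is an endomorphism with all eigenvalues in $A$. Its tensor product is $(M\otimes M',f\otimes1+1\otimes f')$.
\end{defn}

\begin{theorem}\label{thm:rational}
The following are equivalent.
\begin{enumerate}
\item The character $\psi_K$ vanishes on $A\cap K$.
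\item There is a $K$-linear tensor equivalence $\End_K^A\simeq\Rep^A_\Gamma(C)$ that sends $(M,f)$ to $M\otimes_KC$, with a $\Gamma$-action whose Sen operator is $f\otimes1$.
\item The category $\Rep^A_\Gamma(C)$ has a fibre functor over $K$.
\end{enumerate}
\end{theorem}

The log-nearly Hodge--Tate representations of \cite{GMW} are the case $A=\Z+(\varpi\fD)^{-1}\fm$. There the different enters through the derivative of an Eisenstein polynomial. Here it enters as the conductor of $\psi_K$, and this characterizes the class without reference to prisms.

\begin{cor}\label{cor:optimal}
Let $\mathfrak a\subset\Kb$ be an $\cO_{\Kb}$-submodule. Then $\Rep_\Gamma^{\Z+\mathfrak a}(C)$ has a fibre functor over $K$ if and only if $\mathfrak a\subset(\varpi\fD)^{-1}\fm$.
\end{cor}

Thus no construction, prismatic or otherwise, gives tensor-compatible Sen modules over $K$ on a larger disc of weights.

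\subsection{Sen theory over arbitrary towers}

\begin{defn}
Let $K\subset L\subset\Kb$, and put $\Gamma_L=\Gal(\Kb/L)$. A \emph{Sen theory over $L$} assigns to each $C$-representation $W$ a $\Theta$-stable $L$-subspace $D_L(W)\subset W^{\Gamma_L}$ with $D_L(W)\otimes_LC=W$, functorially and compatibly with tensor products.

Following \cite{CG96}, $L$ is \emph{deeply ramified} if it is not fixed by any upper ramification group $\Gamma^v$.
\end{defn}

\begin{theorem}\label{thm:towers}
There is a Sen theory over $L$ if and only if $L$ is deeply ramified.
\end{theorem}

Neither $L/K$ nor its Galois closure needs to be a $p$-adic Lie extension. One formula gives all these theories, including the cyclotomic and Kummer ones (Remark \ref{rem:kummer}).

\subsection{Discussion of the literature}

\begin{remark}
We record what is due to earlier work.
\begin{enumerate}
\item For $\GL_n$, Theorem \ref{thm:main} restates the classification of Sen and Fontaine \cite{Sen80,Fon04}. Fontaine's simple objects have division algebras of endomorphisms. Proposition \ref{prop:brauer} computes their invariants by class field theory, and we claim no novelty for that computation.
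\item Ansch\"utz, Heuer and Le Bras \cite{AHLB} describe all $C$-representations through Hodge--Tate stacks of finite extensions. Ansch\"utz, Le Bras, Rodr\'iguez Camargo and Scholze \cite{ALRS} present the analytic Hodge--Tate stack of $\Q_p$ as a quotient by the locally analytic group $\Z_p^\times$. The Sen cocycles of \S\ref{sec:cocycles} are a concrete form of torsors on such a quotient.
\item Jordan decomposition, passage to a centralizer and the use of elliptic tori follow the pattern of \cite{Kot85}. The existence argument in \S\ref{sec:class} is an instance of the abelianization of nonabelian $H^2$; cf.\ \cite{Bor93}.
\item Sen theory over $p$-adic Lie extensions is due to Berger--Colmez \cite{BC16}; see also \cite[Thm.~7.2]{GPP}. The twist by a primitive of $\log\chi$ in \S\ref{sec:towers} goes back to Colmez's ring $B_{\mathrm{Sen}}$ \cite{Col94}. The converse direction in Theorem \ref{thm:towers} is Tate's trace argument \cite{Tat67}, made uniform.
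\end{enumerate}
To our knowledge, the classification for general $G$, the criterion of Theorem \ref{thm:rational} with its corollary, and Theorem \ref{thm:towers} for general $L$ are new.
\end{remark}

\begin{remark}
The results have limits. They concern a single $p$-adic field and rational coefficients, and they settle no named conjecture. We do not classify $G(\cO_C)$-valued cocycles. Condition \eqref{eq:adm} is necessary for a torsor to come from a homomorphism $\Gamma\to G(K)$, but we do not determine which torsors do.
\end{remark}

\subsection{Structure of the paper}
In \S\ref{sec:cocycles} we decomplete $v$-torsors and prove the Jordan decomposition. In \S\ref{sec:chern} we compute the Brauer class of a Sen weight and define Chern classes. Theorems \ref{thm:main}, \ref{thm:rational} and \ref{thm:towers} are proved in \S\ref{sec:class}, \S\ref{sec:rational} and \S\ref{sec:towers} respectively. The last section contains a derived limit argument that is used in \S\ref{sec:rational}.

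\section{Sen cocycles}\label{sec:cocycles}

In this section we replace $v$-torsors by cocycles with algebraic entries.

\subsection{Sen theory: a review}

\begin{theorem}[Sen \cite{Sen80}]\label{thm:sen}
Let $W$ be a $C$-representation. Let $D_{\mathrm{Sen}}(W)$ be the union of the finite dimensional $\Gamma$-stable $K$-subspaces of $W^{\ker\chi}$. This is a $K(\mu_{p^\infty})$-form of $W$. It has a unique linear operator $\Theta$ such that each of its elements $w$ satisfies
\begin{equation}\label{eq:sen}
\sigma w=\exp(\ell(\sigma)\Theta)\,w\qquad\text{for all $\sigma$ in some open subgroup.}
\end{equation}
The $C$-linear extension of $\Theta$ commutes with $\Gamma$. The functor $W\mapsto(D_{\mathrm{Sen}}(W),\Theta)$ is exact and compatible with tensor products.
\end{theorem}

Put $D(W)=\Kb\cdot D_{\mathrm{Sen}}(W)\subset W$. This is a $\Kb$-form of $W$, stable under $\Gamma$ and $\Theta$, and each of its elements satisfies \eqref{eq:sen}.

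\begin{lemma}\label{lem:recog}
Suppose that a basis $\underline e$ of $W$ satisfies $\sigma\underline e=\underline e\,\exp(\ell(\sigma)Y)$ for all $\sigma$ in an open subgroup, where $Y\in M_n(\Kb)$. Then $\underline e$ is a basis of $D(W)$, and $Y$ is the matrix of $\Theta$.
\end{lemma}

\begin{proof}
Choose a finite extension $K'$ such that $Y$ has entries in $K'$ and the formula holds on $U=\Gal(\Kb/K')$. The $K'$-span of $\underline e$ is $U$-stable and fixed by $U\cap\ker\chi$. So it lies in $D_{\mathrm{Sen}}(W|_U)$. The latter contains $K'\cdot D_{\mathrm{Sen}}(W)$, and equals it by dimension. Now compare with \eqref{eq:sen}.
\end{proof}

\subsection{Decompletion of torsors}

Let $G$ be a linear algebraic group over $K$. For a $v$-$G$-torsor $c$ and $V\in\Rep_K(G)$, let $V_c$ be $V\otimes_KC$ with $\sigma$ acting by $c_\sigma\circ(1\otimes\sigma)$. The Sen operators of the $V_c$ are functorial in $V$ and satisfy the Leibniz rule. So they define an element $\Theta(c)\in\fg(C)$.

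\begin{defn}
A \emph{Sen cochain with operator $X\in\fg(\Kb)$} is a map $b:\Gamma\to G(\Kb)$ with $b_1=1$ and the following property. For some open normal subgroup $U$, and all $u\in U$ and $\sigma\in\Gamma$, the series $\exp(\ell(u)X)$ converges and
\[
b_{u\sigma}=\exp(\ell(u)X)\,b_\sigma .
\]
It is a \emph{Sen cocycle} if $\partial b=1$.
\end{defn}

A Sen cochain takes values in a finite extension of $K$ and is continuous. Its operator is unique, and is zero exactly when the cochain is locally constant. For $g\in G(\Kb)$, the map $\sigma\mapsto g\,b_\sigma\,\sigma(g)^{-1}$ is a Sen cochain with operator $\Ad(g)X$.

\begin{prop}\label{prop:decomplete}
\begin{enumerate}
\item Every $v$-$G$-torsor is isomorphic to a Sen cocycle.
\item If $c$ is a Sen cocycle with operator $X$, then $D(V_c)=V\otimes\Kb$ for all $V$. Moreover $\Theta(c)=X$ and
\begin{equation}\label{eq:fixed}
\Ad(c_\sigma)\,\sigma(X)=X\qquad(\sigma\in\Gamma).
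\end{equation}
\item An isomorphism $g$ between Sen cocycles with operators $X$ and $X'$ lies in $G(\Kb)$, and $\Ad(g)X=X'$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1). The functor $V\mapsto D(V_c)$ is a fibre functor on $\Rep_K(G)$ over $\Kb$. Its tensor isomorphisms with $V\mapsto V\otimes\Kb$ form a $G_{\Kb}$-torsor \cite[Thm.~3.2]{DM82}, which has a $\Kb$-point. Extending this point to $C$ gives $g\in G(C)$ with $g(V\otimes\Kb)=D(V_c)$ for all $V$. After replacing $c$ by $g^{-1}c_\sigma\sigma(g)$, we have $D(V_c)=V\otimes\Kb$.

Take $V$ faithful. Since $\Gamma$ and $\Theta$ preserve $D(V_c)$, we get $c_\sigma\in G(\Kb)$ and $X:=\Theta(c)\in\fg(\Kb)$. By \eqref{eq:sen} for a basis of $V$, we have $c_u=\exp(\ell(u)X)$ on an open normal subgroup $U$. The relation $c_{u\sigma}=c_u\,u(c_\sigma)$, applied to coset representatives, shows that all $c_\sigma$ are defined over one finite Galois extension. Shrink $U$ so that it fixes this extension. Then $c$ is a Sen cocycle.

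Item (2). The first two claims follow from Lemma \ref{lem:recog}. Equation \eqref{eq:fixed} says that $\Theta$ commutes with $\Gamma$.

Item (3). The isomorphism induced on a faithful representation preserves $D$ and $\Theta$.
\end{proof}

\subsection{Jordan decomposition}

\begin{construction}
Let $c$ be a Sen cocycle with semisimple operator $X$, and let $G_X\subset G_{\Kb}$ be the centralizer of $X$. By \eqref{eq:fixed}, the rule
\[
\sigma*g=c_\sigma\,\sigma(g)\,c_\sigma^{-1}
\]
is an action of $\Gamma$ on $G_X(\Kb)$. For $\sigma$ near $1$, the element $c_\sigma=\exp(\ell(\sigma)X)$ commutes with $G_X$. So the action is a continuous descent datum, and defines a $K$-form $J_c$ of $G_X$. By Proposition \ref{prop:decomplete}(3), the automorphism group of $c$ is $J_c(K)$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Proposition \ref{prop:decomplete} we may work with Sen cocycles. Let $c'$ have operator $X+N$, written in Jordan decomposition. By uniqueness of that decomposition, both $X$ and $N$ satisfy \eqref{eq:fixed} for $c'$. Put
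\[
c_\sigma=\exp(-\ell(\sigma)N)\,c'_\sigma .
\]
We have $c'_\sigma\,\sigma(\exp(aN))=\exp(aN)\,c'_\sigma$ for $a\in\Q_p$, and $\ell$ is additive. Hence $c$ is a cocycle. It is a Sen cocycle with operator $X$, and $N\in\Lie J_c(K)$.

Conversely, a pair $(c,N)$ gives the Sen cocycle $\exp(\ell(\sigma)N)c_\sigma$. The two constructions are mutually inverse. They respect isomorphisms by Proposition \ref{prop:decomplete}(3).
\end{proof}

\section{Brauer classes and Chern classes}\label{sec:chern}

In this section we compute the obstruction to integrating a central Sen operator, and refine it to a Chern class.

\subsection{The Brauer class of a Sen weight}

\begin{construction}\label{cons:e}
Let $S$ be a $K$-torus and $X\in\Lie S(K)$. Choose $r$ so large that $\exp(aX)$ converges for all $a\in p^r\Z_p$. Let
\[
\theta=p^{-r}\ell\bmod\Z_p:\Gamma\to\Q_p/\Z_p,
\]
and let $s(\sigma)\in\Z[1/p]\cap[0,1)$ be the representative of $\theta(\sigma)$. Define
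\[
e_\sigma=\exp\bigl((\ell(\sigma)-p^rs(\sigma))X\bigr)\in S(K).
\]
This is a Sen cochain with operator $X$, for the subgroup $U=\ker\theta$. Let $\delta\theta(\sigma,\tau)=s(\sigma)+s(\tau)-s(\sigma\tau)\in\Z$. Then
\begin{equation}\label{eq:de}
\partial e=\exp(p^rX)^{-\delta\theta}
\end{equation}
is a locally constant $2$-cocycle. Any Sen cochain in $S$ with operator $X$ differs from $e$ by a locally constant cochain, so it gives the same class $o(X)\in H^2(K,S)$. It follows that $o(X)$ is functorial in $(S,X)$.
\end{construction}

\begin{prop}\label{prop:brauer}
For $S=\Gm$ and $\alpha\in K$, we have $\inv o(\alpha)=\psi_K(\alpha)$.
\end{prop}

\begin{proof}
Let $x=\exp(p^r\alpha)\in\cO_K^\times$. Normalize the reciprocity map $\mathrm{rec}$ so that uniformizers go to arithmetic Frobenius elements. Then
\[
\inv(x\cup\delta\theta)=\theta(\mathrm{rec}\,x),\qquad\chi(\mathrm{rec}\,x)=N_{K/\Q_p}(x)^{-1},
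\]
by \cite[XI \S3 and XIV \S7]{Ser79}. Hence \eqref{eq:de} gives
\[
\inv o(\alpha)=-\theta(\mathrm{rec}\,x)=p^{-r}\log N_{K/\Q_p}(x)=\Tr_{K/\Q_p}\alpha\pmod{\Z_p}.\qedhere
\]
\end{proof}

\subsection{Chern classes}

We use the following standard results.

\begin{theorem}\label{thm:local}
Let $H$ be a connected reductive group over $K$.
\begin{enumerate}
\item \emph{(Local duality, \cite[II \S5]{Ser97}.)} For a finite $\Gamma$-module $M$, the invariant map gives $H^2(K,M(1))\simeq M_\Gamma$. For a torus $T$, a class $\eta\in H^2(K,T)$ is zero if and only if $\inv(\lambda_*\eta)=0$ for all $\lambda\in\Ch(T)$.
\item \emph{(Kneser, \cite[Thms.~6.4, 6.21]{PR94}.)} If $H$ is semisimple and simply connected, then $H^1(K,H)=1$. In general, $H$ has a maximal $K$-torus $T$ such that $T\cap H_{\mathrm{der}}$ is anisotropic.
\item \emph{(Kottwitz, \cite[Thm.~1.2]{Kot86}.)} The set $H^1(K,H)$ has the same cardinality as $\pi_1(H)_{\Gamma,\tors}$.
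\end{enumerate}
\end{theorem}

\begin{construction}\label{cons:chern}
Let $H$ be connected reductive. Let $S$ be its connected centre, and let $\rho:H_{\mathrm{sc}}\to H$ be the simply connected cover of its derived group. For $n\ge1$, consider the central isogeny
\[
H_n=H_{\mathrm{sc}}\times S\to H,\qquad(h,y)\mapsto\rho(h)y^n .
\]
Its kernel is $F_n=(\pi_1(H)/n\pi_1(S))(1)$. The map $H_n(C)\to H(C)$ is a surjective local homeomorphism, and $\Gamma$ is profinite. So a $v$-$H$-torsor $c$ has a continuous lift $\tilde c$ to $H_n(C)$. The class of $\partial\tilde c$ in $H^2(K,F_n)$ depends only on the isomorphism class of $c$. These classes are compatible as $n$ varies. By local duality they define
\[
c_1(c)\in\varprojlim_n\,(\pi_1(H)/n\pi_1(S))_\Gamma=\pi_1(H)_\Gamma\otimes\Zh .
\]
\end{construction}

\begin{prop}\label{prop:chern}
\begin{enumerate}
\item Let $c$ be a Sen cocycle in $H$ with operator $X$, and let $\lambda\in\Ch(H)$. Then $d\lambda(X)\in K$, its trace lies in $\Z_p$, and
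\[
\langle\lambda,c_1(c)\rangle=\Tr_{K/\Q_p}d\lambda(X).
\]
\item Suppose moreover that $X\in\Lie S(K)$, so that $J_c$ is an inner form of $H$. For an ordinary Galois cocycle $a$ in $J_c$, we have $c_1(ac)=c_1(a)+c_1(c)$.
\item The map $c_1$ restricts to a bijection $H^1(K,H)\to\pi_1(H)_{\Gamma,\tors}$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1). The map $(h,y)\mapsto\lambda(y)$ lifts $\lambda$ to a morphism from $H_n\to H$ to the $n$-th power map of $\Gm$. So we may assume $H=\Gm$ and $\lambda=\mathrm{id}$. Then $X=\alpha$ lies in $K$ by \eqref{eq:fixed}.

Let $\tilde e$ be the cochain of Construction \ref{cons:e} for $\alpha/n$. Then $c=\tilde e^{\,n}b$ with $b$ locally constant. Choose a locally constant $n$-th root $\tilde b$ of $b$, and take $\tilde c=\tilde e\,\tilde b$. The image of $\partial\tilde c$ in $\Br(K)$ is $o(\alpha/n)$, whose invariant is $\psi_K(\alpha/n)$.

For $n=1$ this gives $\Tr\alpha\in\Z_p$. The isomorphism $H^2(K,\mu_n)\simeq\Z/n$ is $n\cdot\inv$. So $c_1(c)\bmod n$ is $\Tr\alpha$ for $n$ a power of $p$, and is $0$ for $n$ prime to $p$.

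Item (2). Inner twisting does not change $F_n$. For lifts $\tilde a$ and $\tilde c$, we have
\[
\partial(\tilde a\tilde c)(\sigma,\tau)=\tilde a_\sigma\cdot\tilde c_\sigma\sigma(\tilde a_\tau)\tilde c_\sigma^{-1}\cdot\tilde a_{\sigma\tau}^{-1}\cdot\partial\tilde c(\sigma,\tau),
\]
because $\partial\tilde c$ is central. The first three factors form the coboundary of $\tilde a$ for the twisted action.

Item (3). By Item (1) with $X=0$, the image is killed by every $\lambda\in\Ch(H)$, so it is torsion. Suppose $c_1(a)=0$, and choose $n$ that kills $H^1(K,S)$. Then $a$ lifts to $H^1(K,H_n)$, which equals $H^1(K,S)$ by Theorem \ref{thm:local}(2). So $a$ comes from $nH^1(K,S)=0$, and is trivial.

This applies to every inner form of $H$, so Item (2) shows that $c_1$ is injective on $H^1(K,H)$. It is bijective by Theorem \ref{thm:local}(3).
\end{proof}

\section{Classification of $v$-torsors}\label{sec:class}

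In this section we finish the proof of Theorem \ref{thm:main}. We use Notation \ref{nota:inner}. The Galois action is that of $G^*$ throughout.

\subsection{Reduction to the centralizer}

\begin{construction}\label{cons:reduce}
Let $c$ be a Sen cocycle of $G$, and put $b_\sigma=c_\sigma z_\sigma$. The cocycle relation for $G$ becomes $\partial b=t$. An isomorphism $g$ acts by $b_\sigma\mapsto g\,b_\sigma\,\sigma(g)^{-1}$. So Sen cocycles of $G$ are the same as Sen cochains $b$ in $G^*$ with $\partial b=t$, and \eqref{eq:fixed} becomes
\begin{equation}\label{eq:fixed2}
\Ad(b_\sigma)\,\sigma(X)=X .
\end{equation}

Suppose that $X$ is semisimple. By \eqref{eq:fixed2}, its image in the adjoint quotient $\fg^*/\!/G^*$ is $K$-rational. As $G^*$ is quasi-split, the Kostant section is defined over $K$ \cite[\S2.4]{Kot99}. So this point lifts to an element of $\fg^*(K)$, whose semisimple part is $K$-rational and conjugate to $X$. This proves the first claim of Theorem \ref{thm:main}(2).

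Now fix a semisimple $X\in\fg^*(K)$. Its centralizer $H$ is connected reductive, as $K$ has characteristic $0$. It contains $Z$, and $X\in\Lie S(K)$, where $S$ is the connected centre of $H$.

Two elements of $\fg^*(\Kb)$ that are conjugate over $C$ are conjugate over $\Kb$. So every class in $\cB(G,X)$ contains a cochain $b$ with operator exactly $X$. By \eqref{eq:fixed2}, such a cochain takes values in $H(\Kb)$. By Proposition \ref{prop:decomplete}(3), isomorphisms between two of them lie in $H(\Kb)$.

Let $e:\Gamma\to S(K)$ be the cochain of Construction \ref{cons:e} for $X$. The Sen cochains in $H$ with operator $X$ are the products $b=eb'$, with $b'$ locally constant and $b'_1=1$. Since $e$ is central, $\partial b=\partial e\cdot\partial b'$. Therefore $\cB(G,X)$ is the set of locally constant solutions $b':\Gamma\to H(\Kb)$ of
\begin{equation}\label{eq:key}
\partial b'=t\cdot(\partial e)^{-1},
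\end{equation}
modulo $b'_\sigma\mapsto g\,b'_\sigma\,\sigma(g)^{-1}$ for $g\in H(\Kb)$. The right side of \eqref{eq:key} is a normalized $2$-cocycle with values in the centre of $H$. In particular, every solution has $b'_1=1$.
\end{construction}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that \eqref{eq:key} has a solution, and let $\lambda\in\Ch(H)$. Applying $\lambda$ gives $\lambda_*t_G=o(d\lambda(X))$ in $\Br(K)$. By Proposition \ref{prop:brauer}, this is \eqref{eq:adm}.

Conversely, assume \eqref{eq:adm}. Choose a maximal torus $T\subset H$ as in Theorem \ref{thm:local}(2). A $K$-rational character of $T$ is trivial on the anisotropic torus $T\cap H_{\mathrm{der}}$. So it factors through
\[
T/(T\cap H_{\mathrm{der}})=H/H_{\mathrm{der}},
\]
and $\Ch(T)=\Ch(H)$.

The torus $T$ contains the centre of $H$. Hence $t\cdot(\partial e)^{-1}$ defines a class $\eta\in H^2(K,T)$. By \eqref{eq:adm} and Proposition \ref{prop:brauer}, we have $\inv(\lambda_*\eta)=0$ for all $\lambda\in\Ch(T)$. So $\eta=0$ by Theorem \ref{thm:local}(1), and \eqref{eq:key} has a solution with values in $T(\Kb)$.
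\end{proof}

\subsection{Parametrization}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
Fix $b=eb'$ with $b'$ as in \eqref{eq:key}, and let $c$ be the corresponding torsor. The image of $b$ in the adjoint group of $H$ is a locally constant cocycle. The twist of $H$ by this cocycle is $J_c$. Thus $J_c$ is an inner form of $H$, and $\pi_1(J_c)=\pi_1(H)$.

Any other Sen cochain in $H$ with operator $X$ has the form $ab$, with $a$ locally constant. It satisfies $\partial(ab)=t$ if and only if
\[
a_{\sigma\tau}=a_\sigma\cdot b_\sigma\,\sigma(a_\tau)\,b_\sigma^{-1},
\]
that is, if and only if $a$ is a cocycle of $J_c$. Isomorphic cochains correspond to cohomologous cocycles. Hence $a\mapsto ab$ is a bijection $H^1(K,J_c)\to\cB(G,X)$.

By Proposition \ref{prop:chern}(3), the difference $\Delta(ab,b):=c_1(a)$ identifies $\cB(G,X)$ with $\pi_1(H)_{\Gamma,\tors}$. Proposition \ref{prop:chern}(2), applied to the group $J_c$, gives
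\[
\Delta(b_2,b)=\Delta(b_2,b_1)+\Delta(b_1,b).
\]
So $\cB(G,X)$ is a principal homogeneous set. This proves Item (3).

Now let $G=G^*$, so that $t=1$. Then $\cB(G,X)$ is the set of isomorphism classes of Sen cocycles in $H$ with operator $X$. Let $c_1$ be their Chern class as $H$-torsors. By Proposition \ref{prop:chern}(1), it lands in the set $P(X)$ on the right side of Item (4).

The set $P(X)$ is nonempty exactly when all the traces lie in $\Z_p$, which is condition \eqref{eq:adm}. It is then a coset of $\pi_1(H)_{\Gamma,\tors}$. The map $c_1$ is equivariant for this group by Proposition \ref{prop:chern}(2). So it is bijective.
\end{proof}

\begin{remark}
By the main theorem of \cite{GMW}, exact tensor functors from $\Rep_K(G)$ to rational log Hodge--Tate crystals are the $v$-$G$-torsors whose weights in every representation lie in $\Z+(\varpi\fD)^{-1}\fm$. So Theorem \ref{thm:main} also classifies these crystals with $G$-structure. For them, the left side of \eqref{eq:adm} is zero.
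\end{remark}

\section{Sen modules over $K$ and log-nearly Hodge--Tate representations}\label{sec:rational}

In this section we prove Theorem \ref{thm:rational} and Corollary \ref{cor:optimal}.

\begin{notation}\label{nota:system}
Write $A$ as the filtered union of its finitely generated $\Gamma$-stable subgroups $A_i$. Let $T_i$ be the $K$-torus with character group $A_i$. For $A_i\subset A_j$, let $q_{ij}:T_j\to T_i$ be the projection. The inclusion $A_i\subset\Kb$ is an element
\[
X_i\in\Hom_\Gamma(A_i,\Kb)=\Lie T_i(K).
\]
We have $\Ch(T_i)=A_i\cap K$, and $d\lambda(X_i)=\lambda$ for $\lambda$ in this group.
\end{notation}

\begin{prop}\label{prop:system}
Suppose that $\psi_K(A\cap K)=0$. Then there are Sen cocycles $c^i$ in $T_i$, with operators $X_i$, such that $q_{ij}(c^j)=c^i$ whenever $A_i\subset A_j$.
\end{prop}

Each $c^i$ exists by Theorem \ref{thm:main}. The compatibility is proved in \S\ref{sec:limit}.

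\begin{proof}[Proof of Theorem \ref{thm:rational}]
(1)$\Rightarrow$(2). Take the cocycles of Proposition \ref{prop:system}. Let $(M,f)$ have eigenvalues in $A_i$, and let $f=f_s+f_n$ be the Jordan decomposition. Let $T_i$ act on the $\alpha$-eigenspace of $f_s$ by the character $\alpha$. This defines a $K$-homomorphism $\nu:T_i\to\GL(M)$ with $d\nu(X_i)=f_s$. Let $\sigma$ act on $M\otimes C$ by
\[
\exp(\ell(\sigma)f_n)\,\nu(c^i_\sigma)\circ(1\otimes\sigma).
\]
This action does not depend on $i$, and it is compatible with tensor products. Its Sen operator is $f$, by Lemma \ref{lem:recog}.

For the quasi-inverse, let $W$ have weights in $A_i$. The generalized eigenspaces of $\Theta$ define an action $\nu$ of $T_i(\Kb)$ on $D(W)$, with $\sigma\nu(y)\sigma^{-1}=\nu(\sigma y)$. Hence
\[
\sigma\longmapsto\exp(-\ell(\sigma)\Theta_n)\,\nu(c^i_\sigma)^{-1}\circ\sigma
\]
is a semilinear action on $D(W)$ that commutes with $\Theta$. By \eqref{eq:sen}, every vector has an open stabilizer. Galois descent gives a $\Theta$-stable $K$-form $M$ of $D(W)$. The two constructions are mutually quasi-inverse.

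(2)$\Rightarrow$(3). Use the forgetful functor $(M,f)\mapsto M$.

(3)$\Rightarrow$(1). Let $\alpha\in A\cap K$, and let $n$ be the order of $\psi_K(\alpha)$. By Theorem \ref{thm:main}(2) for $\GL_m$, a representation of dimension $m$ with $\Theta=\alpha\cdot\mathrm{id}$ exists if and only if $n$ divides $m$. So there is one of dimension $n$, say $W$, and it is simple.

The algebra $\End_\Gamma(W)$ is therefore a division algebra. The Sen operator of $W^\vee\otimes W$ is zero. So $\Gamma$ acts discretely on $D(W^\vee\otimes W)$, and $\dim_K\End_\Gamma(W)=n^2$ by Galois descent. A fibre functor over $K$ sends $W$ to an $n$-dimensional $K$-vector space on which this algebra acts. Hence $n^2$ divides $n$, and $n=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:optimal}]
We have $(\Z+\mathfrak a)\cap K=\Z+(\mathfrak a\cap K)$. By the definition of the different, $\psi_K$ vanishes on $\Z+\fD^{-1}$ and does not vanish on $(\varpi\fD)^{-1}$.

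If $\mathfrak a\subset(\varpi\fD)^{-1}\fm$, then $\mathfrak a\cap K\subset\fD^{-1}$. Otherwise $\mathfrak a$ contains $(\varpi\fD)^{-1}$. In both cases we conclude by Theorem \ref{thm:rational}.
\end{proof}

\subsection{Algebraically closed residue fields}

\begin{remark}
In this remark only, let $K$ be a complete discretely valued extension of $\Q_p$ with algebraically closed residue field. Sen constructs an equivalence between $C$-representations and $\End_K^{\Kb}$ that does not respect tensor products; see \cite[Thm.~10]{Sen80} and \cite[\S8.1]{GMW}. A related construction with equivariant torsors is in \cite[Prop.~1.9.17]{AGT}. \emph{There is nevertheless a tensor equivalence.}

Indeed, \S\ref{sec:cocycles} and Construction \ref{cons:e} are valid for such $K$. All finite extensions of $K$ have trivial Brauer group, so $H^1(K,T)=H^2(K,T)=0$ for every torus $T$ \cite[X \S7]{Ser79}. Hence each $c^i$ exists and is unique up to isomorphism.

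Write $\Kb$ as a direct sum of finite dimensional $\Gamma$-stable $\Q$-subspaces. Each summand is the union of a chain of stable lattices. Along such a chain, $T_{i+1}(\Kb)\to T_i(\Kb)$ is surjective, so we can choose $c^{i+1}$ lifting $c^i$. Taking products over the summands gives a compatible system for $A=\Kb$. The proof of (1)$\Rightarrow$(2) above then applies.
\end{remark}

\section{Sen theory over deeply ramified towers}\label{sec:towers}

In this section we prove Theorem \ref{thm:towers}. Both directions go through the existence of an element $w\in C$ such that
\begin{equation}\label{eq:prim}
\sigma(w)=w-\ell(\sigma)\qquad\text{for all }\sigma\in\Gamma_L .
\end{equation}

\begin{prop}\label{prop:prim}
Equation \eqref{eq:prim} has a solution if and only if $L$ is deeply ramified.
\end{prop}

\begin{proof}
Let $L$ be deeply ramified. For every finite extension $L'/L$, the trace of $\cO_{L'}$ contains the maximal ideal of $\cO_L$ \cite[\S2]{CG96}. This gives $H^1_{\mathrm{cont}}(\Gamma_L,C)=0$, as in \cite[Prop.~10]{Tat67}. So a solution exists.

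Now let $L$ be contained in the fixed field $F$ of $\Gamma^v$, with $v>0$. We may replace $L$ by $F$. Let $K_\infty=\bigcup K_n$ be the $\Z_p$-extension cut out by $\ell$. Its ramification groups are open, so $F\cap K_\infty=K_m$ for some $m$. For a finite Galois extension $E/K$ with $K_m\subset E\subset F$, and $n\ge m$, put $E_n=EK_n$.

Normalize the valuation by $v_K(\varpi)=1$. For $M/K$ finite Galois, we have
\[
v_K(\fD_{M/K})=\int_{-1}^\infty\Bigl(1-\frac1{|\Gal(M/K)^x|}\Bigr)dx .
\]
For $x\ge v$, the group $\Gal(E_n/K)^x$ acts trivially on $E$, so it maps isomorphically onto $\Gal(K_n/K)^x$. For $x\le v$, both groups have order at least $p^{n-m}$. Therefore
\[
0\le v_K(\fD_{E_n/K})-v_K(\fD_{K_n/K})\le(v+1)\,p^{m-n}.
\]
By \cite[Prop.~5]{Tat67}, we have $v_K(\fD_{K_{n+1}/K_n})=v_K(p)+O(p^{-n})$. Hence
\[
v_K(\fD_{E_{n+1}/E_n})=v_K(p)+O(p^{-n}),
\]
with a constant independent of $E$. A uniformizer of $E_n$ has valuation at most $p^{m-n}$. The usual estimate for the trace in terms of the different now gives
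\[
v_K\bigl(p^{-1}\Tr_{E_{n+1}/E_n}y\bigr)\ge v_K(y)-O(p^{-n})\qquad(y\in E_{n+1}),
\]
again uniformly in $E$.

Summing over $n$ shows that the normalized trace $R:FK_\infty\to F$ is bounded. So it extends to the completions. It is $\Gamma_F$-invariant and restricts to the identity on $\Q_p$.

A solution $w$ of \eqref{eq:prim} is fixed by $\Gal(\Kb/FK_\infty)$. By the Ax--Sen--Tate theorem, it lies in the completion of $FK_\infty$. Applying $R$ to \eqref{eq:prim} gives $\ell=0$ on $\Gamma_F$. This is false, since $F\cap K_\infty=K_m$.
\end{proof}

\begin{construction}\label{cons:tower}
Let $w$ satisfy \eqref{eq:prim}, and let $W$ be a $C$-representation. Choose $\epsilon>0$ such that $\exp(a\Theta)$ converges for $|a|<\epsilon$. Choose $y\in\Kb$ with $|w-y|<\epsilon$, and put
\[
D^w(W)=\exp\bigl((w-y)\Theta\bigr)D(W).
\]
This is a $\Theta$-stable $\Kb$-form of $W$. It does not depend on $y$: in a basis of $D(W)$, the operator $\Theta$ has entries in a finite extension of $K$, so $\exp((y-y')\Theta)$ preserves $D(W)$. As one $y$ serves for finitely many representations, $D^w$ is functorial and compatible with tensor products.

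Let $\sigma\in\Gamma_L$. Then $\sigma(w-y)=w-y'$, where $y'=\sigma(y)+\ell(\sigma)\in\Kb$ is again within $\epsilon$ of $w$. So $D^w(W)$ is $\Gamma_L$-stable. For $d\in D(W)$ and $\sigma\in\Gamma_L$ close to $1$, equation \eqref{eq:sen} gives
\[
\sigma\bigl(\exp((w-y)\Theta)d\bigr)=\exp\bigl((w-y-\ell(\sigma))\Theta\bigr)\exp(\ell(\sigma)\Theta)d=\exp((w-y)\Theta)d .
\]
Thus $\Gamma_L$ acts discretely. By Galois descent, $D_L(W):=D^w(W)^{\Gamma_L}$ is a Sen theory over $L$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:towers}]
If $L$ is deeply ramified, apply Proposition \ref{prop:prim} and Construction \ref{cons:tower}.

Conversely, suppose that there is a Sen theory over $L$. Let $W$ have a basis $e_1,e_2$ with $\sigma e_1=e_1$ and $\sigma e_2=e_2+\ell(\sigma)e_1$. Since $W^{\Gamma_L}$ spans $W$, it contains a vector $ae_2+be_1$ with $a\ne0$. Then $a$ is fixed by $\Gamma_L$, and $w=b/a$ satisfies \eqref{eq:prim}. So $L$ is deeply ramified, by Proposition \ref{prop:prim}.
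\end{proof}

\begin{remark}\label{rem:kummer}
For $L=K(\mu_{p^\infty})$ and $w=0$, we recover $D_{\mathrm{Sen}}$.

For the Kummer tower $L$, \cite[\S7.2]{GMW} provides a nonzero element $\theta(\mathfrak t)$ on which $\Gamma_L$ acts by $\chi$. It is a locally analytic vector in the completion of $L(\mu_{p^\infty})$. So $w=-\log\theta(\mathfrak t)$ satisfies \eqref{eq:prim} and is locally analytic. Taking $y\in L(\mu_{p^\infty})$ shows that $D_L(W)$ consists of $\Gamma_L$-invariant locally analytic vectors. By dimension, it is the Kummer Sen module of \cite[\S7.3]{GMW}.
\end{remark}

\section{Vanishing of derived limits: proof of Proposition \ref{prop:system}}\label{sec:limit}

The group $A$ may be uncountable, and the maps $T_j(K)\to T_i(K)$ need not be surjective. So the cocycles cannot simply be chosen one after another. We use Notation \ref{nota:system}. For an inverse system $(M_i)$, the groups $\varprojlim^nM_i$ are computed by the standard complex with terms $\prod_{i_0\le\dots\le i_n}M_{i_0}$ \cite{Jen72}.

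\begin{lemma}\label{lem:lim}
We have $\varprojlim^1T_i(\Kb)=0$ and $\varprojlim^2T_i(K)=0$.
\end{lemma}

\begin{proof}
Let $(B_i)$ be a filtered direct system of abelian groups, and let $M$ be an abelian group with $\Ext^1(B_i,M)=0$ for all $i$. The groups $\bigoplus_{i_0\le\dots\le i_n}B_{i_0}$ form a resolution of $\varinjlim B_i$ that is acyclic for $\Hom(-,M)$. Hence
\begin{equation}\label{eq:roos}
{\varprojlim}^n\Hom(B_i,M)=\Ext^n(\varinjlim B_i,M).
\end{equation}
This vanishes for $n\ge2$, and also for $n=1$ if $M$ is divisible. The first claim is the case $B_i=A_i$, $M=\Kb^\times$.

For the second claim, embed $\Lambda_i=\Hom_\Gamma(A_i,\Z)$ in $T_i(K)=\Hom_\Gamma(A_i,\Kb^\times)$ by $1\mapsto\varpi$. The image is discrete. It is cocompact, because the quotient of $T_i$ by its maximal split subtorus is anisotropic. Put $Q_i=T_i(K)/\Lambda_i$.

Applying \eqref{eq:roos} with $B_i=(A_i)_\Gamma/\tors$ and $M=\Z$ gives $\varprojlim^2\Lambda_i=0$. Applying it with $B_i$ the Pontryagin dual of $Q_i$ and $M=\mathbb R/\Z$ gives $\varprojlim^2Q_i=0$. The long exact sequence finishes the proof.
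\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:system}]
By Theorem \ref{thm:main}, the sets $\cB(T_i,X_i)$ are finite and nonempty. So their inverse limit is nonempty. Choose Sen cocycles $c^i$ representing one of its points, and choose isomorphisms $g_{ij}\in T_i(\Kb)$ from $q_{ij}(c^j)$ to $c^i$.

For $i\le j\le k$, the element
\[
h_{ijk}=g_{ij}\,q_{ij}(g_{jk})\,g_{ik}^{-1}
\]
is an automorphism of $c^i$, so it lies in $T_i(K)$. These elements form a $2$-cocycle of the standard complex of $(T_i(K))$. By Lemma \ref{lem:lim}, we can multiply the $g_{ij}$ by elements of $T_i(K)$ so that all $h_{ijk}=1$.

Then $(g_{ij})$ is a $1$-cocycle for $(T_i(\Kb))$. By Lemma \ref{lem:lim} again, there are $x_i\in T_i(\Kb)$ with $g_{ij}=x_i^{-1}q_{ij}(x_j)$. The Sen cocycles $\sigma\mapsto x_i\,c^i_\sigma\,\sigma(x_i)^{-1}$ form the required compatible system.
\end{proof}

\end{document}
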